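\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\hin}{h_{\mathrm{in}}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jt}{\langle t\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title[A short proof of two-species Landau damping]{A short proof of nonlinear Landau damping for the two-species screened Vlasov-Poisson system with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Xiao and Xiong proved nonlinear Landau damping for the two-species screened Vlasov-Poisson system on $\R^d\times\R^d$, $d\ge3$, for large and nearly neutral perturbations of a Penrose-stable equilibrium. We give a short self-contained proof of their theorem. The large part of the solution enters the equation for the net charge only as a coefficient of the electric field. A crude growth bound on this coefficient reduces the decay of the charge to one linear Gronwall inequality. The linear estimate that we need follows from Plancherel's theorem. The proof uses no H\"older norm of the data and shows that, for data of size $M_0$, the two species may differ by $e^{-CM_0}$.
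\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Landau Damping}
The electric field of a collisionless plasma can decay even though the dynamics is reversible. Landau \cite{Landau} discovered this for the linearized Vlasov-Poisson system, and Mouhot and Villani \cite{MV} proved it for the nonlinear system on the torus. In the whole space, the Coulomb interaction violates the uniform Penrose condition at low frequencies. Nonlinear damping in $\R^3$ is nevertheless known near the Poisson equilibrium \cite{IPWW,NWZ}.

Screening removes this obstruction. For the screened system, Bedrossian, Masmoudi and Mouhot \cite{BMM} proved damping in Sobolev regularity. Han-Kwan, Nguyen and Rousset \cite{HNR} gave a Lagrangian proof with the decay rates of free transport up to a logarithm, and Huang, Nguyen and Xu \cite{HNX} removed the logarithm. All these results concern small perturbations.

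With two species, each distribution can be large while the net charge is small. Glassey and Schaeffer \cite{GS} used this fact for the relativistic Vlasov-Maxwell system. Recently, Wang, Xiao and Xiong \cite{WXX} proved Landau damping for large, nearly neutral solutions of
\begin{equation}\label{eq:F}
\partial_tF^\pm+v\cdot\nabla_xF^\pm\pm E\cdot\nabla_vF^\pm=0,\qquad
E=\nabla_x(I-\Delta_x)^{-1}\int_{\R^d}(F^+-F^-)\,dv .
\end{equation}
Their proof, the only one we know, follows the Lagrangian scheme of \cite{HNR,HNX} and takes its pointwise resolvent bounds from \cite{HNX}. The purpose of this paper is to give a simpler proof. From the literature we use only textbook facts, such as the Paley-Wiener theorem and Bernstein's inequalities.

\subsection{Main Result}
Fix $d\ge3$ and $k>d$. Let $\mu=\mu(v)$ have integral one and satisfy the next two conditions.

\begin{assumption}[Regularity]\label{ass:reg}
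$\jv^k\nabla_v\mu\in W^{2,\infty}(\R^d)$ and $\jv^{d+5}\nabla_v\mu\in W^{2d+7,1}(\R^d)$.
\end{assumption}

\begin{assumption}[Penrose stability]\label{ass:pen}
Set
\begin{equation}\label{eq:K}
K(t,\xi):=\frac{2i\xi}{1+|\xi|^2}\cdot\widehat{\nabla_v\mu}(t\xi),\qquad
\widetilde K(z,\xi):=\int_0^\infty e^{-izt}K(t,\xi)\,dt .
\end{equation}
For some $\kappa>0$, one has $|1+\widetilde K(z,\xi)|\ge\kappa$ whenever $\xi\in\R^d$ and $\operatorname{Im}z<0$.
\end{assumption}

With $F^\pm=\mu+f^\pm$, the system \eqref{eq:F} becomes
\begin{equation}\label{eq:f}
\left\{
\begin{aligned}
&\partial_tf^\pm+v\cdot\nabla_xf^\pm\pm E\cdot\nabla_vf^\pm=\mp E\cdot\nabla_v\mu,\qquad f^\pm|_{t=0}=\fin^\pm,\\
&E=\nabla_x(I-\Delta_x)^{-1}\rho,\qquad \rho=\rho^+-\rho^-,\qquad \rho^\pm=\int_{\R^d}f^\pm\,dv .
\end{aligned}
\right.
\end{equation}

We write $\jv=(1+|v|^2)^{1/2}$ and $\|h\|_{W^{j,\infty}_m}=\sum_{\ell\le j}\|\jv^m\nabla_{x,v}^\ell h\|_{L^\infty}$. In mixed norms the outer variable comes first, so that $\|h\|_{L^1_xL^\infty_v}=\int\|h(x,\cdot)\|_{L^\infty}dx$. Let $\dot\Delta_j=\varphi(2^{-j}D_x)$, $j\in\mathbb Z$, be the homogeneous Littlewood-Paley blocks \cite[Chapter 2]{BCD}, and let $\|\psi\|_{\dot B^a_{p,\infty}}=\sup_j2^{ja}\|\dot\Delta_j\psi\|_{L^p}$. The data are measured by
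\begin{align*}
|||h|||_1&:=\|h\|_{W^{1,1}}+\|h\|_{W^{2,\infty}_k}+\sum_{\ell=1,2}\|\jv^k\nabla_{x,v}^\ell h\|_{L^1_xL^\infty_v},\\
|||h|||_2&:=\|h\|_{W^{1,1}}+\sum_{\ell=0,1}\|\nabla_{x,v}^\ell h\|_{L^1_vL^\infty_x\cap L^1_xL^\infty_v}.
\end{align*}
The constants $C$, and those implicit in $\lesssim$ and $\sim$, depend only on $d$, $k$, $\mu$ and the fixed cutoff $\varphi$. In particular they never depend on $M_0$.

\begin{theorem}\label{thm}
Under Assumptions \ref{ass:reg} and \ref{ass:pen}, there is $C_*=C_*(d,k,\mu)>0$ with the following property. Let $M_0\ge1$, and suppose that
\begin{equation}\label{eq:data}
\max_\pm|||\fin^\pm|||_1\le M_0,\qquad
\varepsilon:=|||\fin^+-\fin^-|||_2\le\varepsilon_0:=e^{-C_*M_0}.
\end{equation}
Then \eqref{eq:f} has a unique global strong solution
\[
f^\pm\in C\big([0,\infty);W^{1,1}\cap W^{1,\infty}_{k-1}\big)\cap L^\infty_{\mathrm{loc}}\big([0,\infty);W^{2,\infty}_k\big).
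\]
For all $t\ge0$ and $a\in(0,1)$, it satisfies $\|f^\pm(t)\|_{W^{2,\infty}_k}\lesssim M_0\jt^2$ and
\begin{gather}
\|\rho(t)\|_{L^1}+\jt^d\|\rho(t)\|_{L^\infty}+\jt^a\|\rho(t)\|_{\dot B^a_{1,\infty}}+\jt^{d+a}\|\rho(t)\|_{\dot B^a_{\infty,\infty}}\le e^{CM_0}\varepsilon,\label{eq:decay0}\\
\jt\|\nabla_x\rho(t)\|_{L^1}+\jt^{d+1}\|\nabla_x\rho(t)\|_{L^\infty}\le e^{CM_0}\varepsilon\ln(2+t).\label{eq:decay1}
\end{gather}
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm}, there exist $f^\pm_\infty\in L^\infty_{x,v}$ such that, for $t\ge0$,
\[
\|f^\pm(t,x+tv,v)-f^\pm_\infty(x,v)\|_{L^\infty_{x,v}}\le e^{CM_0}\varepsilon\,\frac{\ln(2+t)}{\jt^{d-1}},\qquad
\|\rho^\pm(t)\|_{L^\infty}\le \frac{e^{CM_0}}{\jt^{d}}.
\]
\end{corollary}

\begin{remark}
Theorem \ref{thm} is \cite[Theorem 1.1]{WXX} under weaker hypotheses. The norms of the data in \cite{WXX} contain additional H\"older difference quotients, and $\jv^N\nabla_v\mu\in W^{3,\infty}$ is assumed there for every $N>d$. The constants in the decay estimates depend on $M_0$ in \cite{WXX} as well; here the dependence is explicit.
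\end{remark}

\begin{remark}
Two points of the statement printed in \cite{WXX} cannot be taken literally, and we have corrected them.

First, it has $L^\infty$ in place of $L^\infty_{\mathrm{loc}}$. If $\fin^+=\fin^-=h\ne0$, then $f^\pm=h(x-tv,v)$, whose $W^{2,\infty}_k$ norm grows like $t^2$. So only a locally uniform bound can hold, which is what \cite[Lemma 3.1]{WXX} asserts, and our rate $\jt^2$ is sharp.

Second, it has $\ln(1+t)$ in \eqref{eq:decay1}, which would force $\nabla_x\rho(0)=0$. That form is derived in \cite{WXX} for $t\ge1$, where the two logarithms are comparable.
\end{remark}

\subsection{Key Challenges and Proof Strategy}
Subtracting the two equations in \eqref{eq:f} gives
\begin{equation}\label{eq:diff}
(\partial_t+v\cdot\nabla_x)(f^+-f^-)+2E\cdot\nabla_v\mu=-N,\qquad N:=E\cdot\nabla_v(f^++f^-).
\end{equation}
The difficulty is that $f^++f^-$ is large and its velocity derivatives grow. In \cite{WXX}, the identity \eqref{eq:diff} is used only on bounded time intervals. For large times, the charge is written along the two nonlinear flows, and these are compared with each other and with free transport in Besov norms.

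We use \eqref{eq:diff} for all times, and never compare the flows. All functions of $x$ are measured in the norm
\[
[\psi]_t:=\|\psi\|_{L^1}+(1+t)^d\|\psi\|_{L^\infty}.
\]
The argument has three steps.

\begin{enumerate}
\item As long as the field is weak, each $v$-derivative of $f^\pm$ costs a factor $1+t$. Apart from this, the velocity averages of the first two derivatives of $f^\pm$ are $O(M_0(1+t)^{1/2})$ in the norm $[\,\cdot\,]_t$.
\item Let $\sigma(t)$ be the size of the source that the data and $N$ produce in the linearized equation for $\rho$. Linear damping bounds $\|E(t)\|_{W^{1,\infty}}$ by $(1+t)^{-d-1}\ln(2+t)\,\sigma(t)$. Since $N$ is linear in $E$, the first step gives
\[
\sigma(t)\lesssim\varepsilon+M_0\int_0^t(1+s)^{\frac32-d}\ln(2+s)\,\sigma(s)\,ds .
\]
The weight is integrable for $d\ge3$, so $\sigma\le e^{CM_0}\varepsilon$, however large $M_0$ is.
\item The first step needs $\nabla_x^2E$ to be small. This follows by interpolating between the small bound on $\nabla_x\rho$ and the large bound on $\nabla_x^2\rho$.
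\end{enumerate}

A single scalar bootstrap assumption suffices, and Besov norms occur only in the linear estimate.

Several ingredients are borrowed. The change of variables in Lemma \ref{lem:disp} is that of Bardos and Degond \cite{BD}. The use of the Galilean vector field to obtain decay for Vlasov-Poisson systems follows Smulevici \cite{Smu}. Decomposing the resolvent dyadically and rescaling each piece is the method of \cite{HNR,HNX}. We need only a time-integrated bound on each piece, which is much easier to prove than the pointwise bounds of those papers.

\subsection{Preliminary Lemmas}
We first record the elliptic estimates.

\begin{lemma}\label{lem:ell}
Let $p\in\{1,\infty\}$ and $E=\nabla(I-\Delta)^{-1}\psi$. Then $\|E\|_{W^{\ell,p}}\lesssim\|\psi\|_{W^{\ell,p}}$ for $\ell=0,1,2$, and
\[
\|E\|_{W^{1,p}}\lesssim\|\nabla\psi\|_{L^p},\qquad
\|\nabla^2E\|_{L^p}\lesssim\|\nabla\psi\|_{L^p}^{3/4}\|\nabla^2\psi\|_{L^p}^{1/4}.
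\]
\end{lemma}

\begin{proof}
Write $E=\int_0^\infty e^{-\tau}\nabla e^{\tau\Delta}\psi\,d\tau$ and use $\|\nabla^\ell e^{\tau\Delta}\|_{L^p\to L^p}\lesssim\tau^{-\ell/2}$. This gives the first two claims. For the last one, note that
\[
\|\nabla^3e^{\tau\Delta}\psi\|_{L^p}\lesssim\big(\tau^{-1}\|\nabla\psi\|_{L^p}\big)^{3/4}\big(\tau^{-1/2}\|\nabla^2\psi\|_{L^p}\big)^{1/4},
\]
and that $e^{-\tau}\tau^{-7/8}$ is integrable.
\end{proof}

For $h=h(x,v)$ and $0\le s\le t$, define
\[
\cA_{s,t}h(x):=\int_{\R^d}h(x-(t-s)v,v)\,dv,\qquad Z_t:=(1+t)\nabla_x+\nabla_v .
\]
We write $Z$ for $Z_t$ when it acts on a function evaluated at time $t$. It commutes with $\partial_t+v\cdot\nabla_x$.

\begin{lemma}\label{lem:free}
For $h\in W^{1,1}$, one has
\begin{equation}\label{eq:comm}
(1+t)\nabla_x\cA_{s,t}h=\cA_{s,t}Z_sh .
\end{equation}
Moreover, $[\cA_{0,t}h]_t\lesssim\|h\|_{L^1}+\|h\|_{L^1_vL^\infty_x}+\|h\|_{L^1_xL^\infty_v}$.
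\end{lemma}

\begin{proof}
The integral in $v$ of $\nabla_v\big(h(x-(t-s)v,v)\big)$ vanishes. Thus $\cA_{s,t}\nabla_vh=(t-s)\nabla_x\cA_{s,t}h$, which gives \eqref{eq:comm}. Clearly $\|\cA_{0,t}h\|_{L^p}\le\|h\|_{L^1_vL^p_x}$, and the substitution $y=x-tv$ gives $\|\cA_{0,t}h\|_{L^\infty}\le t^{-d}\|h\|_{L^1_xL^\infty_v}$.
\end{proof}

Section \ref{sec:boot} sets up the bootstrap and proves the growth bounds for $f^\pm$. Section \ref{sec:rho} contains the linear estimate and the Gronwall argument. Theorem \ref{thm} and Corollary \ref{cor} are proved in Section \ref{sec:close}, and local well-posedness in the Appendix.

\section{Bootstrap Framework and Characteristic Estimates}\label{sec:boot}

\subsection{The Bootstrap Assumption}
Let $\cX:=W^{2,1}\cap W^{2,\infty}_k$. Since $k>d$, the data in \eqref{eq:data} satisfy $\|\fin^\pm\|_{\cX}\lesssim M_0$.

\begin{proposition}[Local well-posedness]\label{prop:lwp}
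For $\fin^\pm\in\cX$, there exist $T^*\in(0,\infty]$ and a solution of \eqref{eq:f} with
\[
f^\pm\in C\big([0,T^*);W^{1,1}\cap W^{1,\infty}_{k-1}\big)\cap L^\infty_{\mathrm{loc}}\big([0,T^*);\cX\big).
\]
If $T^*<\infty$, then $\sum_\pm\|f^\pm(t)\|_{\cX}$ is unbounded on $[0,T^*)$. For each $T<\infty$, there is at most one solution in $L^\infty(0,T;W^{2,\infty}_k)$.
\end{proposition}

For a vector field $E\in L^\infty(0,T;W^{2,1}\cap W^{2,\infty})$, put
\[
\mathsf e(t,x):=|E|+|\nabla_xE|+|\nabla_x^2E|,\qquad
B(T):=\int_0^T\frac{[\mathsf e(s)]_s}{(1+s)^{1/2}}\,ds .
\]
We call $E$ \emph{admissible} on $[0,T]$ if
\begin{equation}\label{eq:boot}
B(T)\le\tfrac14 .
\end{equation}
This is our only bootstrap assumption. It implies
\begin{equation}\label{eq:boot2}
\int_0^T(1+s)\|\mathsf e(s)\|_{L^\infty}\,ds\le\tfrac14,\qquad
\int_0^t[\mathsf e(s)]_s\,ds\le(1+t)^{1/2}\quad(t\le T).
\end{equation}
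If $E$ is admissible, then so are $-E$ and $\mathbf 1_{[0,s]}(t)E$ for every $s$.

\subsection{Estimates along the Characteristic Flow}
In this subsection, $E$ is any prescribed admissible field on $[0,T]$. Given $(t,x,v)$, let $(X(s),V(s))$ solve
\[
\dot X=V,\qquad \dot V=E(s,X),\qquad (X(t),V(t))=(x,v).
\]
The map $(x,v)\mapsto(X(s),V(s))$ is bi-Lipschitz and preserves Lebesgue measure. By \eqref{eq:boot2}, $|V(s)-v|\le\frac14$, so $\langle V(s)\rangle\sim\jv$.

\begin{lemma}\label{lem:disp}
For $0\le s\le t\le T$ and $\psi\in L^1\cap L^\infty(\R^d)$,
\[
\Big[\int_{\R^d}|\psi(X(s))|\,\jv^{-k}\,dv\Big]_t\lesssim[\psi]_s .
\]
\end{lemma}

\begin{proof}
For the $L^1$ norm, replace $\jv$ by $\langle V(s)\rangle$ and use the preservation of measure. If $1+t\le2(1+s)$, the $L^\infty$ norm is handled by $|\psi|\le\|\psi\|_{L^\infty}$.

In the remaining case, $t-s\ge(1+t)/2$. Fix $x$, and let $\delta(\tau)$ be the difference of the positions $X(\tau)$ for two velocities $v$ and $v'$. Set $L=\sup_{0\le\tau<t}|\delta(\tau)|/(t-\tau)<\infty$. Integrating $\ddot X=E$ twice and using \eqref{eq:boot2}, we get for $0\le\tau<t$
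\[
|\delta(\tau)+(t-\tau)(v-v')|\le L\int_\tau^t(r-\tau)(t-r)\|\nabla_xE(r)\|_{L^\infty}\,dr\le\tfrac14L(t-\tau).
\]
Hence $L\le\frac43|v-v'|$, and then $|\delta(s)|\ge\frac23(t-s)|v-v'|$. So $v\mapsto X(s)$ is injective, and its inverse has Lipschitz constant at most $3/(1+t)$. It follows that $\int|\psi(X(s))|\,dv\le3^d(1+t)^{-d}\|\psi\|_{L^1}$.
\end{proof}

For $h=h(t,x,v)$, we collect the first and second derivatives in
\begin{equation}\label{eq:U}
\cU h:=\sum_{1\le|\alpha|+|\beta|\le2}\frac{|\partial_x^\alpha Z^\beta h|}{(1+t)^{|\beta|}}
\ \sim\sum_{1\le|\alpha|+|\beta|\le2}\frac{|\partial_x^\alpha\partial_v^\beta h|}{(1+t)^{|\beta|}}.
\end{equation}
The equivalence holds because $(1+t)^{-1}Z=\nabla_x+(1+t)^{-1}\nabla_v$.

\begin{lemma}\label{lem:transport}
Let $\hin\in\cX$, and let $h$ solve
\[
\partial_th+v\cdot\nabla_xh+E\cdot\nabla_vh=-E\cdot\nabla_v\mu,\qquad h|_{t=0}=\hin .
\]
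Then, for $t\le T$ and almost every $(x,v)$,
\begin{equation}\label{eq:point}
\cU h(t,x,v)\lesssim\cU h(0,X(0),V(0))+\jv^{-k}\int_0^t\mathsf e(s,X(s))\,ds,
\end{equation}
and the same bound holds with $|h|$ in place of $\cU h$ on both sides. Consequently,
\begin{equation}\label{eq:growth}
\begin{aligned}
\|h(t)\|_{W^{2,\infty}_k}&\lesssim(1+t)^2\big(1+\|\hin\|_{W^{2,\infty}_k}\big),\\
\|h(t)\|_{W^{2,1}}&\lesssim(1+t)^{5/2}\big(1+\|\hin\|_{W^{2,1}}\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The bound for $|h|$ follows by integrating the equation along the flow. Also $h=(\mu+\hin)(X(0),V(0))-\mu(v)$, and the flow has bounded first and second derivatives. Hence $h\in L^\infty(0,T;W^{2,\infty})$. The differentiated equations below therefore hold in the sense of distributions, and can be integrated along almost every characteristic.

Let $D=\partial_x^\alpha Z^\beta$ with $1\le|\alpha|+|\beta|\le2$. Since $D$ commutes with $\partial_t+v\cdot\nabla_x$ and with $\nabla_v$,
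\[
(\partial_t+v\cdot\nabla_x+E\cdot\nabla_v)Dh=-D(E\cdot\nabla_v\mu)-\big(D(E\cdot\nabla_vh)-E\cdot D\nabla_vh\big).
\]
The field $Z$ acts as $(1+t)\nabla_x$ on $E$ and as $\nabla_v$ on $\mu$. So the first term on the right is $O\big((1+t)^{|\beta|}\,\mathsf e\,\jv^{-k}\big)$. In the second term, at least one derivative falls on $E$, and at most one on $\nabla_vh$. By \eqref{eq:U}, this term is $O\big((1+t)^{|\beta|+1}\,\mathsf e\;\cU h\big)$.

Integrate along the characteristic from $0$ to $t'\le t$, divide by $(1+t')^{|\beta|}$, and sum over $D$. For $u(s):=\cU h(s,X(s),V(s))$, this gives
\[
u(t')\lesssim u(0)+\jv^{-k}\int_0^{t'}\mathsf e(s,X(s))\,ds+\int_0^{t'}(1+s)\|\mathsf e(s)\|_{L^\infty}u(s)\,ds .
\]
Gronwall's inequality and \eqref{eq:boot2} yield \eqref{eq:point}. To obtain \eqref{eq:growth}, take the weighted $L^\infty$ norm and the $L^1$ norm of the two pointwise bounds. Then use \eqref{eq:U}, \eqref{eq:boot2} and the preservation of measure.
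\end{proof}

\subsection{Velocity Averages of the Solution}
We return to the solution of \eqref{eq:f} with data satisfying \eqref{eq:data}, and set $U:=\cU f^++\cU f^-$.

\begin{proposition}\label{prop:avg}
Suppose that $T<T^*$ and that \eqref{eq:boot} holds. Then
\begin{equation}\label{eq:avg}
[\cA_{s,t}U(s)]_t\lesssim M_0(1+s)^{1/2},\qquad 0\le s\le t\le T .
\end{equation}
In particular, taking $s=t$,
\begin{equation}\label{eq:rho2}
[\nabla_x^2\rho(t)]_t\lesssim M_0(1+t)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi(x):=\|\jv^kU(0,x,v)\|_{L^\infty_v}$. By \eqref{eq:data}, $[\phi]_0\lesssim M_0$.

Let $(X,V)$ be the characteristic through $(t,x,v)$ of the admissible field $\pm\mathbf 1_{[0,s]}E$. It is a straight line on $[s,t]$, so it passes through $(x-(t-s)v,v)$ at time $s$. On $[0,s]$ it is a characteristic of $\pm E$. Lemma \ref{lem:transport}, applied to $f^\pm$ at time $s$, therefore gives
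\[
\cU f^\pm(s,x-(t-s)v,v)\lesssim\jv^{-k}\Big(\phi(X(0))+\int_0^s\mathsf e(\tau,X(\tau))\,d\tau\Big).
\]
Integrate in $v$ and apply Lemma \ref{lem:disp} to the truncated field. By \eqref{eq:boot2},
\[
[\cA_{s,t}\,\cU f^\pm(s)]_t\lesssim[\phi]_0+\int_0^s[\mathsf e(\tau)]_\tau\,d\tau\lesssim M_0(1+s)^{1/2}.\qedhere
\]
\end{proof}

\section{Analysis of the Charge Density}\label{sec:rho}

\subsection{Representation of the Charge Density}
Duhamel's formula for \eqref{eq:diff}, integrated in $v$, reads
\begin{equation}\label{eq:duh}
\rho(t)+2\int_0^t\cA_{s,t}\big(E(s)\cdot\nabla_v\mu\big)\,ds=S(t),
\end{equation}
where
\begin{equation}\label{eq:S}
S(t):=\cA_{0,t}(\fin^+-\fin^-)-\int_0^t\cA_{s,t}N(s)\,ds .
\end{equation}
With $K$ as in \eqref{eq:K}, the Fourier transform of \eqref{eq:duh} in $x$ is
\begin{equation}\label{eq:volt}
\widehat\rho(t,\xi)+\int_0^tK(t-s,\xi)\,\widehat\rho(s,\xi)\,ds=\widehat S(t,\xi).
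\end{equation}
In Lemma \ref{lem:kernel} and Proposition \ref{prop:lin}, $\rho$ and $S$ may be any functions in $L^\infty(0,T;W^{1,1}\cap W^{1,\infty})$ that satisfy \eqref{eq:volt}.

\begin{lemma}\label{lem:kernel}
For each $j\in\mathbb Z$ there is a kernel $G_j(t,x)$ such that
\begin{equation}\label{eq:res}
\dot\Delta_j(\rho-S)(t)=-\int_0^tG_j(t-s)\ast_x\dot\Delta_jS(s)\,ds
\end{equation}
and, with $\lambda=2^j$,
\begin{equation}\label{eq:G}
\int_0^t(1+\lambda s)^{d+1}\|G_j(s)\|_{L^1}\,ds\lesssim\frac{\min\{1,\sqrt{\lambda t}\}}{1+\lambda^2}.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1. The resolvent.}
By Assumption \ref{ass:reg},
\begin{equation}\label{eq:muhat}
|\partial^\beta\widehat{\nabla_v\mu}(\zeta)|\lesssim\langle\zeta\rangle^{-2d-7},\qquad|\beta|\le d .
\end{equation}
So $K(\cdot,\xi)\in L^1\cap L^2(0,\infty)$ for $\xi\ne0$, and the Penrose bound extends by continuity to real $z$.

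We recall the Paley-Wiener theorem \cite[Theorem 19.2]{Rudin}. The functions $\int_0^\infty e^{-izt}g(t)\,dt$ with $g\in L^2(0,\infty)$ are exactly the holomorphic functions on $\{\operatorname{Im}z<0\}$ whose $L^2$ norms on horizontal lines are uniformly bounded. By Assumption \ref{ass:pen}, $\widetilde K/(1+\widetilde K)$ has this property. It is thus the transform of some $R(\cdot,\xi)\in L^2(0,\infty)$, and $R+R\ast_tK=K$. Convolving \eqref{eq:volt} with $R$ gives $K\ast_t\widehat\rho=R\ast_t\widehat S$, that is,
\[
\widehat\rho-\widehat S=-R\ast_t\widehat S .
\]
Fix $\chi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on the support of $\varphi$. Then \eqref{eq:res} holds with $\widehat G_j(t,\xi):=\chi(\xi/\lambda)R(t,\xi)$.

\smallskip
\textit{Step 2. The weighted bound.}
By scaling, $G_j(t,x)=\lambda^{d+1}g(\lambda t,\lambda x)$, where $g(\tau,y)$ has space-time Fourier transform $\chi(\eta)\,q/(1+q)$ and
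\[
q(\omega,\eta):=\widetilde K(\lambda\omega,\lambda\eta)=\int_0^\infty e^{-i\omega\tau}\frac{2i\eta}{1+\lambda^2|\eta|^2}\cdot\widehat{\nabla_v\mu}(\tau\eta)\,d\tau .
\]
Let $\eta\in\operatorname{supp}\chi$, $\ell\le d+2$ and $|\beta|\le d$. By \eqref{eq:muhat}, applying $\partial_\omega^\ell\partial_\eta^\beta$ to the integrand gives $e^{-i\omega\tau}$ times a function of $(\tau,\eta)$ bounded by
\[
C(1+\lambda^2)^{-1}(1+\tau)^{\ell+|\beta|-2d-7}\le C(1+\lambda^2)^{-1}(1+\tau)^{-5}.
\]
Hence $\|\partial_\omega^\ell\partial_\eta^\beta q\|_{L^2_\omega\cap L^\infty_\omega}\lesssim(1+\lambda^2)^{-1}$, uniformly in $\eta$.

Since $|1+q|\ge\kappa$, the chain rule gives the same bound for $\chi q/(1+q)$. Indeed, each term contains $q$ or one of its derivatives, which we put in $L^2_\omega$, and all other factors are bounded. By Plancherel's theorem in $(\tau,y)$,
\[
\big\|(1+|\tau|)^{d+2}\langle y\rangle^{d}g\big\|_{L^2_{\tau,y}}\lesssim(1+\lambda^2)^{-1}.
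\]
The left side of \eqref{eq:G} equals $\int_0^{\lambda t}\!\int(1+\tau)^{d+1}|g|\,dy\,d\tau$. The Cauchy-Schwarz inequality now gives \eqref{eq:G}, because
\[
\int_0^{\lambda t}\!\!\int_{\R^d}(1+\tau)^{-2}\langle y\rangle^{-2d}\,dy\,d\tau\lesssim\min\{1,\lambda t\}.\qedhere
\]
\end{proof}

\subsection{Linear Decay Estimates}
Define the nondecreasing function
\[
\sigma(t):=\sup_{0\le s\le t}\big([S(s)]_s+(1+s)[\nabla_xS(s)]_s\big).
\]

\begin{proposition}\label{prop:lin}
For $t\le T$ and $a\in(0,1)$,
\begin{equation}\label{eq:lin}
[\rho(t)]_t+(1+t)^a\sup_{j\in\mathbb Z}2^{ja}[\dot\Delta_j\rho(t)]_t+\frac{1+t}{\ln(2+t)}[\nabla_x\rho(t)]_t\lesssim\sigma(t).
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda=2^j$ and $w(s):=1+\lambda(1+s)$. Let $(p,n)$ be $(1,0)$ or $(\infty,d)$. Bernstein's inequalities \cite[Lemma 2.1]{BCD} give, for $s\le t$,
\begin{equation}\label{eq:bern}
\|\dot\Delta_jS(s)\|_{L^p}\lesssim\min\big\{\lambda^n\|S(s)\|_{L^1},\ \lambda^{-1}\|\nabla_xS(s)\|_{L^p}\big\}\lesssim\frac{\lambda^n\,\sigma(t)}{w(s)^{n+1}}.
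\end{equation}
Insert this in \eqref{eq:res}, and use $w(t)\le w(s)(1+\lambda(t-s))$ together with \eqref{eq:G}. We find
\[
\|\dot\Delta_j(\rho-S)(t)\|_{L^p}\lesssim\frac{\lambda^n\,\sigma(t)}{w(t)^{n+1}}\cdot\frac{\min\{1,\sqrt{\lambda t}\}}{1+\lambda^2}.
\]
Since $\lambda(1+t)\le w(t)$, it follows that
\[
[\dot\Delta_jS(t)]_t\lesssim\frac{\sigma(t)}{w(t)},\qquad
[\dot\Delta_j(\rho-S)(t)]_t\lesssim c_\lambda\,\sigma(t),\qquad c_\lambda:=\frac{\min\{1,\sqrt{\lambda t}\}}{(1+\lambda^2)\,w(t)}.
\]
The middle term of \eqref{eq:lin} is now bounded because $\lambda^a(1+t)^a\le w(t)$.

For the other two terms, we sum the blocks of $\rho-S$; the series converges in $L^2$. By Bernstein's inequality, it suffices to note that
\[
\sum_{\lambda\in2^{\mathbb Z}}c_\lambda\le\sum_{\lambda\in2^{\mathbb Z}}\frac{\sqrt{\lambda t}}{1+\lambda t}\lesssim1,\qquad
\sum_{\lambda\in2^{\mathbb Z}}\lambda c_\lambda\le\sum_{\lambda\in2^{\mathbb Z}}\frac{\min\{\lambda,(1+t)^{-1}\}}{1+\lambda^2}\lesssim\frac{\ln(2+t)}{1+t}.\qedhere
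\]
\end{proof}

\subsection{The Gronwall Estimate for the Source}
From now on, $S$ is the source \eqref{eq:S}.

\begin{proposition}\label{prop:source}
Suppose that $T<T^*$ and that \eqref{eq:boot} holds. Then $\sigma(T)\le e^{CM_0}\varepsilon$.
\end{proposition}

\begin{proof}
By \eqref{eq:comm},
\[
(1+t)\nabla_xS(t)=\cA_{0,t}Z_0(\fin^+-\fin^-)-\int_0^t\cA_{s,t}ZN(s)\,ds .
\]
By Lemma \ref{lem:free}, the data terms in this formula and in \eqref{eq:S} are $O(\varepsilon)$ in the norm $[\,\cdot\,]_t$. The product rule and \eqref{eq:U} give the pointwise bound
\[
|N(s)|+|ZN(s)|\lesssim(1+s)^2\|E(s)\|_{W^{1,\infty}}\,U(s).
\]
Using \eqref{eq:avg}, we obtain
\begin{equation}\label{eq:sigma}
\sigma(t)\lesssim\varepsilon+M_0\int_0^t(1+s)^{5/2}\|E(s)\|_{W^{1,\infty}}\,ds .
\end{equation}
In particular, $\sigma(T)$ is finite. By Lemma \ref{lem:ell} and Proposition \ref{prop:lin},
\begin{equation}\label{eq:E}
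\|E(s)\|_{W^{1,\infty}}\lesssim\|\nabla_x\rho(s)\|_{L^\infty}\lesssim(1+s)^{-d-1}\ln(2+s)\,\sigma(s).
\end{equation}
Therefore
\[
\sigma(t)\lesssim\varepsilon+M_0\int_0^t(1+s)^{\frac32-d}\ln(2+s)\,\sigma(s)\,ds .
\]
As $d\ge3$, the weight is integrable on $[0,\infty)$. Gronwall's inequality completes the proof.
\end{proof}

\section{Closure of the Bootstrap and Proof of Theorem \ref{thm}}\label{sec:close}

\begin{proof}[Proof of Theorem \ref{thm}]
Take the solution of Proposition \ref{prop:lwp}. The function $B$ is continuous on $[0,T^*)$, and $B(0)=0$. Suppose that $B(T)\le\frac14$ for some $T<T^*$. By Propositions \ref{prop:lin} and \ref{prop:source},
\[
[\nabla_x\rho(t)]_t\le e^{CM_0}\varepsilon\,\frac{\ln(2+t)}{1+t},\qquad t\le T .
\]
Combine this with \eqref{eq:rho2} and Lemma \ref{lem:ell}. Since $\varepsilon\le1$,
\[
[\mathsf e(t)]_t\lesssim[\nabla_x\rho(t)]_t+[\nabla_x\rho(t)]_t^{3/4}\,[\nabla_x^2\rho(t)]_t^{1/4}\le e^{CM_0}\varepsilon^{3/4}\,\frac{\ln(2+t)}{(1+t)^{5/8}}.
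\]
Because $\frac58+\frac12>1$, we get $B(T)\le e^{CM_0}\varepsilon^{3/4}$, with $C$ independent of $T$ and of $C_*$. If $C_*$ in \eqref{eq:data} is large enough, this gives $B(T)\le\frac18$.

By continuity, \eqref{eq:boot} holds for every $T<T^*$. Then \eqref{eq:growth} bounds $\|f^\pm(t)\|_{\cX}$ on bounded subsets of $[0,T^*)$, so $T^*=\infty$. It also gives $\|f^\pm(t)\|_{W^{2,\infty}_k}\lesssim M_0\jt^2$. The estimates \eqref{eq:decay0} and \eqref{eq:decay1} follow from Propositions \ref{prop:lin} and \ref{prop:source}. Uniqueness and continuity in time are part of Proposition \ref{prop:lwp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{eq:point}, $|\nabla_vf^\pm|\lesssim M_0(1+t)$. Together with \eqref{eq:f} and \eqref{eq:E}, this gives
\[
\big|\partial_t\big(f^\pm(t,x+tv,v)\big)\big|\le\|E\cdot\nabla_v(\mu+f^\pm)(t)\|_{L^\infty}\le e^{CM_0}\varepsilon\,\frac{\ln(2+t)}{(1+t)^{d}}.
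\]
Integration in time proves the first claim.

For the second, add the two equations in \eqref{eq:f} to get
\[
(\rho^++\rho^-)(t)=\cA_{0,t}(\fin^++\fin^-)-\int_0^t\cA_{s,t}\big(E\cdot\nabla_v(f^+-f^-)\big)(s)\,ds .
\]
In the norm $[\,\cdot\,]_t$, the integral is at most $e^{CM_0}\varepsilon$, exactly as in \eqref{eq:sigma}. Integrating $\nabla_v\fin^\pm$ along a ray in $v$ shows that $\|\fin^\pm\|_{L^1_xL^\infty_v}\lesssim M_0$. So the first term is $O(M_0)$ by Lemma \ref{lem:free}. We conclude by \eqref{eq:decay0}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:lwp}]
We use Lemmas \ref{lem:ell} and \ref{lem:transport}, neither of which depends on the existence of a nonlinear solution.

\smallskip
\textit{Step 1. Existence.}
Let $\|\fin^\pm\|_{\cX}\le M$ with $M\ge1$. For $T\le1$ and $r>0$, let $\mathcal B$ be the set of fields with
\[
\|E\|_{L^\infty(0,T;W^{2,1}\cap W^{2,\infty})}\le r .
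\]
By weak lower semicontinuity of the norms, $\mathcal B$ is closed in $L^\infty_{t,x}$. If $rT$ is small, every $E\in\mathcal B$ is admissible.

For $E\in\mathcal B$, let $f^\pm$ solve the linear transport equations in the first line of \eqref{eq:f}, and put
\[
\Phi(E):=\nabla_x(I-\Delta_x)^{-1}\int_{\R^d}(f^+-f^-)\,dv .
\]
By \eqref{eq:growth}, $\|f^\pm(t)\|_{\cX}\lesssim M$ for all $t\le T$. Since $k>d$, Lemma \ref{lem:ell} shows that $\Phi$ maps $\mathcal B$ into itself if $r=CM$ and $T\le c/M$, with $C$ large and $c$ small.

For two fields $E_1,E_2\in\mathcal B$, the corresponding solutions satisfy
\[
(\partial_t+v\cdot\nabla_x\pm E_1\cdot\nabla_v)(f_1^\pm-f_2^\pm)=\mp(E_1-E_2)\cdot\nabla_v(\mu+f_2^\pm).
\]
Integrating along the characteristics of $\pm E_1$, we find
\begin{equation}\label{eq:contr}
\begin{aligned}
\|\Phi(E_1)(t)-\Phi(E_2)(t)\|_{L^\infty}&\lesssim\sum_\pm\|\jv^k(f_1^\pm-f_2^\pm)(t)\|_{L^\infty}\\
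&\lesssim M\int_0^t\|(E_1-E_2)(s)\|_{L^\infty}\,ds .
\end{aligned}
\end{equation}
After decreasing $c$, the map $\Phi$ is a contraction. Its fixed point gives a solution in $L^\infty(0,T;\cX)$. The time $T=c/M$ depends only on the $\cX$ norm of the data. Restarting the construction therefore gives a maximal solution and the stated continuation criterion.

\smallskip
\textit{Step 2. Uniqueness.}
The fields of two solutions in $L^\infty(0,T;W^{2,\infty}_k)$ lie in $L^\infty(0,T;W^{2,\infty})$, and $\Phi(E_i)=E_i$. They satisfy \eqref{eq:contr} with a constant that depends on $T$ and on the norms of the solutions. By Gronwall's inequality, $E_1=E_2$, and hence $f_1^\pm=f_2^\pm$.

\smallskip
\textit{Step 3. Continuity in time.}
The equation shows that $\partial_tf^\pm$ is locally bounded in time with values in $W^{1,\infty}_{k-1}$. This gives continuity in that space. Next, $E\cdot\nabla_v(\mu+f^\pm)$ is locally bounded in time with values in $W^{1,1}$, and free transport is a strongly continuous group on $W^{1,1}$. Duhamel's formula then gives continuity in $W^{1,1}$.
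\end{proof}

\end{document}
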